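\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\modefreq}{modefreq}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}

\title{Batch range mode in $(n+Q)^{5-\sqrt{13}+o(1)}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of di Gravina's theorem that exact Batched Range Mode, on an array of length $n$ with $Q$ intervals, can be solved deterministically in time $(n+Q)^{5-\sqrt{13}+o(1)}$. Frequencies are compared with thresholds at a constant number of precisions, with a separate small prime for each precision. The comparisons that may go wrong then form an explicit list before the next prime is needed, so that prime can be chosen by inspecting the list. A single weight bounds these lists at every frequency scale. The only nonclassical input is Uzna\'nski's bound for ordinary rectangular matrix multiplication, which is used for one shape.
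\end{abstract}

\section{Introduction}\label{sec:intro}

A mode of an interval in an array of colors is a color that occurs in it most often. Batched Range Mode asks for the modes of many intervals, all given in advance. We reprove the following theorem of di Gravina~\cite{diGravina}.

\begin{theorem}\label{thm:main}
For any array of length $n$ and any $Q$ intervals, a deterministic algorithm finds the mode frequency and the smallest mode of every nonempty interval in worst-case time
\[
(n+Q)^{\tau+o(1)},\qquad \tau=5-\sqrt{13}=1.39444\ldots.
\]
\end{theorem}

Intervals may repeat. An empty interval is answered at once with frequency zero.

\paragraph{Previous work.}
Vassilevska Williams and Xu~\cite{VX} broke the exponent $3/2$ by means of structured min-plus products, and Gu, Polak, Vassilevska Williams, and Xu~\cite{GPVX} lowered it further. The monotone product of Chi, Duan, Xie, and Zhang~\cite{CDXZ}, applied to range mode by D\"urr~\cite{Durr}, counts witnesses modulo a random prime and locates the false ones by successive refinement. Jin, Park, Saha, and Xu~\cite{JPSX} made it deterministic. Like Chan and Lewenstein~\cite{CL}, they choose small primes one at a time. The false witnesses are too numerous to list while the primes are being chosen, so they evaluate each candidate indirectly, through further matrix products. Di Gravina~\cite{diGravina} extended this method to three-dimensional regions, with two potentials at each of logarithmically many levels. He obtained Theorem~\ref{thm:main} by combining it with the rectangular bound of Uzna\'nski~\cite{Uznanski}, which builds on work of OpenAI~\cite{OpenAI}.

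\paragraph{The test used here.}
We keep the plan of counting modulo primes and then correcting the count, but we change the modular test. In \cite{JPSX,diGravina}, the exact difference between a value and its candidate is reduced modulo every chosen prime. We reduce the $j$th \emph{rounding} of that difference modulo the $j$th prime only. The effect of this prime is therefore visible on the regions of precision $j$, which the algorithm has already listed, and no matrix product is needed to choose it. The analysis gives each region one weight. Refining a list multiplies its weight by $O(L)$, and the best prime of size about $L$ divides it by nearly $L$.

The test decides inequalities, so plain binary search turns it into an algorithm for frequencies. We also dispense with the virtual colors, the completion of a candidate matrix, the separate algorithms for small and large frequencies, and the optimization over matrix shapes in~\cite{diGravina}.

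Several ingredients are borrowed. The regions, their treatment as boxes in a range tree, and the idea of bounding them both geometrically and by the number of queries come from~\cite{diGravina}. Deciding a three-term inequality from successive roundings appears in Vassilevska Williams and Williams~\cite{VW}, and storing small values in exponents appears in Alon, Galil, and Margalit~\cite{AGM}. Snapping to block boundaries~\cite{KMS} and recovering a color by binary search~\cite{SX} are standard, and we use them as \cite{diGravina} does.

\paragraph{Model and notation.}
Put $N=\max(2,n+Q)$. The machine is a word-RAM whose words, like the ordered color identifiers, have $O(\log N)$ bits. As in~\cite{diGravina}, time $N^{\tau+o(1)}$ means that every exponent above $\tau$ is attained by some algorithm. We fix a rational $0<\eps<1$ and set
\[
L=\lceil N^\eps\rceil\ge2.
\]
Constants, including the power of $\log N$ hidden by $\tO$, may depend on $\eps$ and on the parameter $h$ of Section~\ref{sec:time}.

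Intervals are written $I=(l,r]$. Let $F_c(t)$ count the occurrences of color $c$ in the first $t$ positions. After the array is sorted into occurrence lists, $F_c(t)$ is found by binary search. Write $n_c=F_c(n)$, $f_c(I)=F_c(r)-F_c(l)$, and $\modefreq(I)=\max_c f_c(I)$. We use range trees, fast integer arithmetic, and the fact that $[4L,8L]$ contains $\Omega(L/\log L)$ primes. The matrix multiplication bound is stated in Section~\ref{sec:time}.

\section{A counting algorithm for monotone thresholds}\label{sec:count}

Fix an integer block length $1\le D\le N$. The multiples of $D$ in $[0,n]$ are the \emph{grid points}, and there are at most $a=\lfloor N/D\rfloor+1$ of them. Let $M_0\ge a^2+N$ be such that matrices of sizes $a\times\lceil\sqrt N\rceil$ and $\lceil\sqrt N\rceil\times a$, with integer entries of $b\le N^{O(1)}$ bits, can be multiplied in deterministic time $\tO(bM_0)$.

\begin{theorem}[Monotone thresholds]\label{thm:count}
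Let $v=L^H\le 2LN$, where $H\ge0$ is an integer. Consider at most $N$ queries $(I,k)$, each consisting of an interval between grid points and an integer threshold. Suppose that
\begin{enumerate}
\item[(i)] every query satisfies $v/L<k\le v$ and $\modefreq(I)<2v$;
\item[(ii)] any two queries $(I,k)$ and $(I',k')$ with $I\subseteq I'$ satisfy $k\le k'$.
\end{enumerate}
Then the numbers $\#\{c:f_c(I)\ge k\}$ can be computed for all queries in deterministic time
\begin{equation}\label{eq:cost}
\tO\bigl(L^4ND+L^2M_0\sqrt N/D\bigr).
\end{equation}
\end{theorem}

A color with $n_c\le v/L$ reaches no threshold. We discard these colors, leaving at most $LN/v$. Put
\[
u=\min(v,\sqrt N),\qquad P=L^J,
\]
where $J\ge0$ is the least integer with $L^JD\ge u$. Then $J\le H=O(1)$.

\subsection{The residue test}\label{sec:test}

A \emph{pair} consists of a color $c$ and a query $((l,r],k)$. Its coordinates are
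\[
x=F_c(r),\qquad y=-F_c(l),\qquad z=-k.
\]
For $j\ge0$ let $x_j=\lfloor x/L^j\rfloor$, define $y_j$ and $z_j$ in the same way, and put $g_j=x_j+y_j+z_j$. For each query we must count the pairs with $g_0\ge0$. Since $Lg_{j+1}\le g_j\le Lg_{j+1}+3(L-1)$, we have
\begin{equation}\label{eq:signs}
\begin{aligned}
g_{j+1}\ge0&\ \Longrightarrow\ g_j\ge0,\\
g_{j+1}\le-3&\ \Longrightarrow\ g_j\le-3,\\
g_{j+1}\in\{-2,-1\}&\ \Longrightarrow\ -2L\le g_j<2L.
\end{aligned}
\end{equation}
Call a pair \emph{near} if $g_J\in\{-2,-1\}$, and \emph{far} otherwise.

Let $p_0,\ldots,p_{J-1}\in[4L,8L]$ be primes, not necessarily distinct, to be chosen later. Let $\rho_j$ be the representative of $g_j$ modulo $p_j$ in $[-2L,p_j-2L)$. The \emph{residue test} visits the levels $j=J-1,\ldots,0$ in this order. At level $j$ it stops and accepts if $\rho_j\ge0$, stops and rejects if $\rho_j\le-3$, and continues if $\rho_j\in\{-2,-1\}$. If no level remains, it rejects.

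\begin{lemma}\label{lem:identity}
For any choice of primes, the pairs of each query satisfy
\begin{equation}\label{eq:identity}
\#\{g_0\ge0\}=\#\{\text{accepted}\}+\bigl(\#\{g_J\ge0\}-\#\{\text{far and accepted}\}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Consider a near pair. Whenever the test reaches level $j$, we have $g_{j+1}\in\{-2,-1\}$ by induction, and hence $\rho_j=g_j$ by the last line of \eqref{eq:signs}. If the test stops there, the first two lines show that it accepts exactly when $g_0\ge0$. If it runs out of levels, then $g_0\in\{-2,-1\}$ and rejection is correct. So the near pairs with $g_0\ge0$ are the accepted pairs that are not far. By \eqref{eq:signs} again, the far pairs with $g_0\ge0$ are the pairs with $g_J\ge0$.
\end{proof}

We call the parenthesized term in \eqref{eq:identity} the \emph{correction}. It is computed first, together with the primes.

\subsection{Regions and their weight}\label{sec:regions}

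Partition the pairs according to the label $(c,x_j,y_j,z_j)$. The nonempty classes are the \emph{regions} of level $j$. On such a region, $g_i$ is constant for every $i\ge j$. A region of level $j\ge1$ is a union of regions of level $j-1$, its \emph{children}. A region $\sigma$ of level $j$ containing $|\sigma|$ pairs has weight
\[
w(\sigma)=\min\bigl(L^j,\lfloor\sqrt{|\sigma|}\rfloor\bigr)\ge1.
\]
The weight of a list of regions is the sum of their weights, so it bounds the length of the list.

\begin{lemma}\label{lem:children}
A region $\sigma$ has at most $3L^2$ children, and their total weight is at most $4L\,w(\sigma)$.
\end{lemma}
\begin{proof}
The rounded coordinates of the children lie in an $L\times L\times L$ cube of integer points, which is covered by at most $3L^2$ lines of direction $(1,1,1)$. If two children lay on one line, they would contain pairs of the same color with $x<x'$, $y<y'$, and $z<z'$. Since $F_c$ is nondecreasing, this gives $r<r'$, $l>l'$, and $k>k'$, contrary to~(ii).

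Let $\sigma$ have level $j$. The total weight of its children is at most $3L^2\cdot L^{j-1}\le 4L\cdot L^j$. By Cauchy--Schwarz it is also at most $\sqrt{3L^2|\sigma|}\le4L\lfloor\sqrt{|\sigma|}\rfloor$.
\end{proof}

\begin{lemma}\label{lem:top}
The regions of levels $J,\ldots,H$ have total weight $O(LND)$.
\end{lemma}
\begin{proof}
By (i), every pair has $-v\le z<0$ and $0\le x+y<2v$. Therefore
\begin{equation}\label{eq:labels}
z_H=-1,\qquad 0\le x_H\le n_c/v,\qquad x_H+y_H\in\{-1,0,1\}.
\end{equation}
This leaves at most $\sum_c3(1+n_c/v)\le6LN/v$ labels at level $H$, and each region there has weight at most $u$. By Lemma~\ref{lem:children}, the total weight at a level $J\le j\le H$ is at most
\[
\frac{6LNu}{v}\,(4L)^{H-j}=O(LNu/L^j)=O(LND).\qedhere
\]
\end{proof}

\subsection{Prime selection and correction}\label{sec:selection}

View each query as the point $(l,r,k)$. Each of $x_j,y_j,z_j$ is a monotone function of one coordinate of this point. Thus the queries with a given label are those in an axis-parallel box, whose sides are found by binary search.

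Build a three-dimensional range tree~\cite[Chapter~5]{BCKO} on the points in time $\tO(N)$. It stores subsets of total size $\tO(N)$, and in time $\tO(1)$ it expresses the points of any box as a disjoint union of stored subsets. Keep a size and a counter with each subset. In time $\tO(1)$ we can then count the queries in a box, or add a number to all of them. One final pass over the subsets gives each query its total. In particular, we can \emph{expand} a region, that is, list its children with their weights, in time $\tO(L^3)$ by trying all possible labels.

The algorithm has two steps.
\begin{enumerate}
\item Find the regions of level $H$ by trying the labels in \eqref{eq:labels}. Expand repeatedly to obtain all regions of level $J$. Add $1$ on the box of each of these with $g_J\ge0$. Let $S_J$ list the regions of level $J$ that consist of far pairs.
\item For $j=J-1,\ldots,0$, expand the regions of $S_{j+1}$, and let $C_j$ list their children. For every prime $p\in[4L,8L]$, compute the weight of
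\[
C_j(p)=\{\sigma\in C_j:\ p\text{ divides }(g_j+1)(g_j+2)\text{ on }\sigma\}.
\]
Choose $p_j$ to minimize this weight, and put $S_j=C_j(p_j)$. Add $-1$ on the box of each region of $C_j$ with $\rho_j\ge0$.
\end{enumerate}

\begin{lemma}\label{lem:correction}
These steps give every query its correction, in total time $\tO(L^4ND)$.
\end{lemma}
\begin{proof}
The residue test continues past level $j$ exactly when $p_j$ divides $(g_j+1)(g_j+2)$. By induction, $C_j$ partitions the far pairs on which the test reaches level $j$. So step~2 subtracts one for each accepted far pair, while step~1 adds one for each pair with $g_J\ge0$.

On a far pair, $(g_j+1)(g_j+2)$ is nonzero for every $j\le J$, by \eqref{eq:signs}. It is bounded by $N^{O(1)}$, so it has $O(1)$ prime divisors larger than $L\ge N^\eps$. Each region of $C_j$ therefore lies in $O(1)$ of the $\Omega(L/\log L)$ lists $C_j(p)$. Averaging and Lemma~\ref{lem:children} give
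\[
w(S_j)\le O\Bigl(\frac{\log L}{L}\Bigr)\,w(C_j)\le O(\log L)\,w(S_{j+1}).
\]
There are $O(1)$ levels, so Lemma~\ref{lem:top} shows that $\tO(LND)$ regions are expanded in the two steps together. Each costs $\tO(L^3)$, which includes trying $O(L)$ primes on its at most $3L^2$ children. The range tree and the initial labels cost $\tO(LN)$.
\end{proof}

\subsection{Counting the accepted pairs}\label{sec:product}

If $J=0$, no pair is accepted and we are done. Otherwise $P<Lu/D$, by the minimality of $J$. With the primes now fixed, encode an integer $t$ by
\[
e(t)=\sum_{j=0}^{J-1}\bigl(\lfloor t/L^j\rfloor\bmod p_j\bigr)(16L)^j,
\]
using residues in $[0,p_j)$. The addition $e(x)+e(y)$ has no carries in base $16L$. Hence the sum is less than $(16L)^J=O(P)$, and its $j$th digit is congruent to $x_j+y_j$ modulo $p_j$. This sum and the threshold $k$ determine every $\rho_j$, and so they determine the outcome of the test.

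Let $W$ be the least power of two above $N$. For grid points $l,r$ and colors $c$, define integer matrices
\[
A_{lc}=W^{e(-F_c(l))},\qquad B_{cr}=W^{e(F_c(r))}.
\]
There are fewer than $W$ colors, so digit $s$ of $(AB)_{lr}$ in base $W$ is the number of colors with $e(x)+e(y)=s$. For each query, add these digits over the values $s$ that lead to acceptance. The result is its number of accepted pairs, and these sums take time $\tO(NP)\le\tO(PM_0)$.

To form $AB$, split the colors into groups of size $\lceil\sqrt N\rceil$, padding with zeros, and add the products of the groups. The number of groups is at most $1+L\sqrt N/v\le2L\sqrt N/u$, and the entries have $\tO(P)$ bits. The time is therefore
\[
\tO\Bigl(\frac{L\sqrt N}{u}\,PM_0\Bigr)\le\tO\bigl(L^2M_0\sqrt N/D\bigr).
\]
Together with Lemmas~\ref{lem:identity} and~\ref{lem:correction}, this proves Theorem~\ref{thm:count}.\qed

\section{From threshold counts to mode frequencies}\label{sec:frequencies}

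\begin{lemma}\label{lem:frequencies}
The mode frequencies of $Q$ arbitrary intervals can be computed deterministically within the time bound \eqref{eq:cost}.
\end{lemma}
\begin{proof}
The interior of $I=(l,r]$ is $I^\circ=\bigl(D\lceil l/D\rceil,\,D\lfloor r/D\rfloor\bigr]$, which may be empty. Fewer than $2D$ positions lie in $I\setminus I^\circ$. Compute $f_c(I)$ for the color $c$ at each such position, in total time $\tO(ND)$. Every other color has $f_c(I)=f_c(I^\circ)$. Thus $\modefreq(I)$ is the maximum of the computed counts and $\modefreq(I^\circ)$. We may therefore assume that all intervals are nonempty and have grid endpoints.

We find the binary digits of all the frequencies in parallel, in the order $i=\lfloor\log_2N\rfloor,\ldots,0$. In round $i$, the digits already known determine
\[
k(I)=2^{i+1}\left\lfloor\frac{\modefreq(I)}{2^{i+1}}\right\rfloor+2^i.
\]
Digit $i$ is one exactly when some color has $f_c(I)\ge k(I)$. The formula shows that $1\le k(I)\le2N$, that $\modefreq(I)<2k(I)$, and that $I\subseteq I'$ implies $k(I)\le k(I')$. Group the queries by the power $v$ of $L$ with $v/L<k(I)\le v$. Each group satisfies the hypotheses of Theorem~\ref{thm:count}. There are $O(1)$ groups in each of $O(\log N)$ rounds.
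\end{proof}

\section{Rectangular multiplication and the running time}\label{sec:time}

Let $\omega(1,\beta,1)$ be the exponent of multiplying an $s\times\lceil s^\beta\rceil$ matrix by an $\lceil s^\beta\rceil\times s$ matrix. We cite the following result, on which the proof in~\cite{diGravina} also rests.

\begin{theorem}[Uzna\'nski]\label{thm:external}
Over every field of characteristic zero, $\omega(1,\beta,1)\le1+\beta+1/(4\beta)$ for each fixed $\beta\ge1/2$.
\end{theorem}

This is \cite[Corollary~1.2]{Uznanski}. Its validity in characteristic zero, and in particular over $\mathbb Q$, is recorded in Section~1 of that paper.

Fix a rational $h\in(1/2,1)$ and take $D=\lceil N^{1-h}\rceil$, so that $a\le2N^h$.

\begin{lemma}[Integer implementation]\label{lem:integer}
One may take $M_0=O(LN^\mu)$, where $\mu=h+\frac12+\frac{h^2}2$.
\end{lemma}
\begin{proof}
Since $\mu\ge2h>1$, this is compatible with $M_0\ge a^2+N$. For $\beta=1/(2h)$, Theorem~\ref{thm:external} gives $\omega(1,\beta,1)\le\mu/h$ over $\mathbb Q$. We use the standard description of exponents by bilinear rank~\cite[Chapter~15]{BCS}. It supplies fixed integers $s\ge2$ and $t\ge s^\beta$, and a rational bilinear scheme for the $s\times t$ by $t\times s$ product with $R\le s^{\mu/h+\eps}$ multiplications. Necessarily $R\ge\max(s^2,st)$. After clearing denominators, the scheme has integer coefficients and computes $\Delta$ times the product, for a fixed integer $\Delta\ge1$.

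Apply it recursively to depth $i=\lceil\log_s(2N^h)\rceil$. Then $s^i\ge a$ and $t^i\ge\lceil\sqrt N\rceil$, so our matrices fit after padding. The recursion uses $O(iR^i)=\tO(LN^\mu)$ operations. For $b$-bit inputs, all intermediate integers have $O(b+i)$ bits, so each operation takes time $\tO(b)$. Finally divide by $\Delta^i$.
\end{proof}

Substituting $D$ and $M_0$ in \eqref{eq:cost}, Lemma~\ref{lem:frequencies} computes all mode frequencies in time
\[
\tO\bigl(L^4N^{2-h}+L^3N^{2h+h^2/2}\bigr).
\]
The exponents $2-h$ and $2h+h^2/2$ agree when $h^2+6h=4$, that is, at $h=\sqrt{13}-3\in(1/2,1)$. Their common value is $\tau=5-\sqrt{13}$. Given any $\gamma>\tau$, choose a rational $h$ close enough to this root and choose $\eps$ small enough. The time is then $O(N^\gamma)$.

\section{Recovery of the smallest mode}\label{sec:decoder}

Fix $\gamma>\tau$. If the array has only one color, that color answers every nonempty query. Otherwise divide the ordered set of colors into a lower and an upper half, and split the array into the two corresponding subsequences. Prefix counts map each query to an interval of each subsequence, and the frequency of every color is preserved. Compute the mode frequencies in both subsequences. The smallest mode lies in the lower half exactly when the lower frequency is at least the upper one. Send each query to the half that contains its smallest mode, and recurse on both halves.

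The recursion has depth $O(\log N)$. At any one depth, each array position and each query belongs to at most one subproblem. The sizes $N_i$ of these subproblems therefore sum to at most $N$, and their total cost is $O(\sum_iN_i^\gamma)=O(N^\gamma)$, since $\gamma>1$. The whole recursion takes deterministic worst-case time $O(N^\gamma\log N)$. As $\gamma>\tau$ was arbitrary, Theorem~\ref{thm:main} follows.\qed

\end{document}
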